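\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,sectsty,hyperref}
\hypersetup{hidelinks}
\sectionfont{\scshape\centering\fontsize{12}{14}\selectfont}
\subsectionfont{\scshape\fontsize{12}{14}\selectfont}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Strat}{Strat}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\newcommand{\dRig}{\mathsf{dRig}}
\newcommand{\dAfnd}{\mathsf{dAfnd}}
\newcommand{\dAff}{\mathsf{dAff}}
\newcommand{\PStk}{\mathsf{PStk}}
\newcommand{\Shv}{\mathsf{Shv}}
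\newcommand{\str}{\mathrm{str}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}

\title{\large\bf Tautness and the six operations for quasi-coherent sheaves and stratifications on rigid-analytic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that a quasi-separated morphism of derived rigid spaces is $!$-able if and only if it is taut. This holds for bornological quasi-coherent sheaves, and also for analytic stratifications, for which we construct the required six-functor formalism. Along the way we prove Kashiwara's equivalence for all Zariski-closed immersions. We also show that the morphism from a derived affinoid of dimension $d$ to its stratifying stack is descendable of index exactly $d+1$.
\end{abstract}

\tableofcontents

\section{Introduction}

This article determines which quasi-separated morphisms of derived rigid spaces admit the exceptional functors $f_!$ and $f^!$, on quasi-coherent sheaves and on analytic stratifications.

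Let $K$ be a complete non-Archimedean extension of $\mathbf{Q}_p$. Building on the bornological geometry of Ben-Bassat--Kelly--Kremnizer \cite{BKK}, Soor \cite{So24} attaches two categories to a derived rigid space $X$ over $K$. For affinoid $X$, the category $\QCoh(X)$ consists of the $\cO(X)$-modules in the derived category $D(\mathsf{CBorn}_K)$ of complete bornological spaces. The category $\Strat(X)$ consists of the quasi-coherent sheaves on the \emph{stratifying stack} $X_\str$, the quotient of $X$ by the analytic germ of its diagonal. It is a home for the infinite-order differential operators of Ardakov--Wadsley \cite{AW}.

The main result of \cite{So24} is a six-functor formalism for each of these. For $\QCoh$, the class $E$ of $!$-able morphisms contains the quasi-compact quasi-separated (qcqs) ones, which satisfy $f_!\simeq f_*$. Soor has since shown that $E$ contains every taut morphism \cite[Theorem 1.2(i)]{So26}. The class $E$ comes from a transfinite closure process, so it is not evident that it omits any morphism of rigid spaces. For $\Strat$, the $!$-functors of \cite{So24} are defined only for morphisms representable in the so-called \emph{good} morphisms of affinoids. This excludes $\mathbf{A}^1\to *$, $\mathbf{P}^1\to *$, and the inclusion of a point in a disc.

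One might expect every morphism to be $!$-able, since this is so in Rodr\'iguez Camargo's solid theory, both for quasi-coherent sheaves and for analytic de Rham stacks \cite{RC}. There, however, an affinoid open immersion satisfies $j^!\simeq j^*$. In the bornological theory it satisfies $j_!\simeq j_*$, like a closed embedding of compact Hausdorff spaces. We will see that a substitute for local compactness is then indispensable.

A derived rigid space $X$ is \emph{taut} if it is quasi-separated and every quasi-compact open subset of $|X|$ has quasi-compact closure. A morphism $X\to Y$ is \emph{taut} if $X\times_YY'$ is taut for every affinoid $Y'$ over $Y$. This is Huber's condition on the classical truncations. Taut morphisms are stable under composition and base-change, and include the qcqs and the partially proper morphisms \cite[\S5.1]{Hu}.

\begin{thm}\label{thm:A}
Let $Q$ be either $\QCoh$ or $\Strat$.
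\begin{enumerate}[(i)]
\item $Q$ extends to a six-functor formalism on $(\dRig,\mathrm{taut})$, in which $f_!\simeq f_*$ for every qcqs morphism $f$.
\item Suppose that $Q$ extends to a six-functor formalism on $(\dRig,F)$, where $F\supseteq\mathrm{qcqs}$, and that $f_!\simeq f_*$ for every qcqs morphism $f$. Then every quasi-separated morphism in $F$ is taut.
\end{enumerate}
In particular, a quasi-separated morphism lies in Soor's class $E$ if and only if it is taut.
\end{thm}

Part (i) for $\QCoh$ is the result of \cite{So26} just mentioned. What is new is (i) for $\Strat$, and (ii) in both cases. For example, the open immersion $\{|s|=1\}\cup\{t\neq0\}\hookrightarrow\D^2$ is not $!$-able in any such formalism. We do not classify the $!$-able morphisms which fail to be quasi-separated; see Remark \ref{rmk:nonqs}.

The proof of (i) requires an understanding of stratifications on singular spaces. Let $p_X:X\to X_\str$ be the canonical morphism and put $I:=\Fib(1\to p_{X,*}1)$. Following \cite[\S11.2]{BS}, the \emph{index of descendability} of $p_X$ is the least $m$ such that $I^{\otimes m}\to1$ is null.

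\begin{thm}\label{thm:B}
\begin{enumerate}[(i)]
\item For every Zariski-closed immersion $i:Z\to X$ in $\dRig$, the functor $i_*$ identifies $\Strat(Z)$ with the full subcategory $\Gamma_Z\Strat(X)$ of objects vanishing on the complement of $Z$.
\item For every nonempty derived affinoid $X$ with $\dim\pi_0\cO(X)=d$, the morphism $p_X$ is descendable of index exactly $d+1$. In particular it is of universal $!$-descent, and $\Strat(X)$ is the category of modules over the monad $\mathcal{D}^\infty_X=p_X^!p_{X,!}$ on $\QCoh(X)$.
\end{enumerate}
\end{thm}

In \cite{So24}, part (i) is proved for immersions which locally have a retraction, and descendability is proved for classical $X$ \'etale over a polydisc. The solid counterparts of (i), and of the finiteness of the index, are due to Rodr\'iguez Camargo \cite{RC}; see \cite{Ji} for related algebraic results. The best previous bound for singular spaces that we know is $(d+1)(d+2)/2$, obtained for de Rham stacks of dagger spaces in the solid setting \cite[Proposition 5.4.5]{ABLRS}. Those arguments cut $X$ into smooth strata. Ours use Galois covers for finiteness, and hyperresolutions for the exact value.

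\subsection{The content of this paper}

\emph{In \S\ref{sec:abstract}} we isolate the properties of $\QCoh$ on which the construction of \cite{So24} depends. We show that taut morphisms are $!$-able for any functor with these properties.

\emph{In \S\ref{sec:strat}} we verify the properties for $\Strat$. The key observation is that a singular affinoid becomes a finite union of graphs over the Galois closure of a Noether normalization. This proves the first parts of both theorems.

\emph{In \S\ref{sec:nontaut}} we prove Theorem \ref{thm:A}(ii). We show that a failure of tautness is always witnessed by a sequence of boundary points. Such a sequence is incompatible with $f_!$ commuting with direct sums.

\emph{In \S\ref{sec:index}} we compute the index of descendability.

\paragraph{Conventions.} We use the notation of \cite{So24}. Thus $\dAfnd\subseteq\dRig\subseteq\Shv:=\operatorname{Shv}_{\mathrm{weak}}(\dAfnd)$. The category $\dAff$ is opposite to the connective commutative algebras in $D(\mathsf{CBorn}_K)$, and $\PStk$ is the category of presheaves on $\dAff$. Tensor products are derived and completed, and $\Gamma(X,-)$ is the pushforward to $*=\operatorname{dSp}(K)$. We write $\D^n$ for the closed unit polydisc, and fix $\varpi\in K$ with $0<|\varpi|<1$. A \emph{closed immersion} of affinoids is a morphism given by a surjection on $\pi_0$.

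The space $|X|$ is that of the adic space attached to the classical truncation of $X$, and its open subsets are the analytic subspaces of $X$ \cite[\S4.3]{So24}. The Banach space $P:=c_0(\mathbf{N})$ is projective and flat, and it is compact in $D(\mathsf{CBorn}_K)$. Morphisms from $P$ to a Banach space are bounded sequences \cite[\S2]{So24}.

\section{Six-functor formalisms on derived rigid spaces}\label{sec:abstract}

\subsection{Coefficient systems}

\begin{defn}\label{defn:coeff}
A \emph{coefficient system} is a functor $Q:\dAfnd^{\mathsf{op}}\to\mathsf{CAlg}(\mathsf{Pr}^L_{\mathsf{st}})$ such that:
\begin{itemize}
\item[$\star$] $Q$ is a sheaf in the weak topology;
\item[$\star$] for every morphism $f$ of $\dAfnd$, the functor $f_*$ preserves colimits and satisfies base-change and the projection formula.
\end{itemize}
We extend $Q$ to $\Shv$ by sending colimits to limits.
\end{defn}

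The functor $\QCoh$ is a coefficient system \cite[\S4.1]{So24}.

\begin{thm}[{\cite[\S\S3.1, 3.2, 4.4, 4.5]{So24}}]\label{thm:formal}
Let $Q$ be a coefficient system.
\begin{enumerate}[(i)]
\item For every qcqs morphism $f$ of $\dRig$, the functor $f_*$ preserves colimits and satisfies base-change and the projection formula.
\item $Q$ extends to a six-functor formalism on $(\Shv,E_Q)$, in which $Q^!$ sends coproducts to products. The class $E_Q$ is closed under diagonals and under disjoint unions on the source. It contains $f$ if it contains every base-change of $f$ to an affinoid. It also contains $f$ if $fg\in E_Q$ for some $g\in E_Q$ of universal $!$-descent.
\item Every qcqs morphism $f$ of $\dRig$ lies in $E_Q$ and satisfies $f_!\simeq f_*$.
\end{enumerate}
For $Q=\QCoh$ one has $E_Q=E$.
\end{thm}

\begin{proof}
The cited results are stated for $\QCoh$, but their proofs use only Definition \ref{defn:coeff}, as we briefly recall.

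For (i), suppose first that the target is affinoid. Finite covers express $f_*$ as an iterated finite limit of pushforwards from affinoids, first when the source is open in an affinoid and then in general. One concludes by descent on the target.

For (ii), \cite[Propositions A.5.10, A.5.16]{Man} give a formalism for the representable morphisms. To this one applies the abstract extension theorem of \cite[\S3.1]{So24}, a version of \cite[Theorem 4.20]{Sch}. Its hypotheses on $Q$ are presentability, Kan extension from affinoids, and the assertion about $Q^!$. The last holds because the sheaf property and base-change give $s^!\simeq s^*$ for the inclusion $s$ of a summand.

For (iii), a finite cover by quasi-compact open immersions expresses the unit as a finite limit of pushforwards of units, and is therefore of universal $!$-descent. This gives $\mathrm{qcqs}\subseteq E_Q$. By \cite[Propositions A.5.14, A.5.16]{Man}, it also shows that the extension from $(\dAfnd,\mathrm{all})$ to $(\dRig,\mathrm{qcqs})$ is unique. By (i) and \cite[Proposition A.5.10]{Man}, there is an extension with $f_!=f_*$.
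\end{proof}

Let $j:V\to X$ be a quasi-compact open immersion in $\dRig$. Put $1_V:=j_*1$ and $I_V:=\Fib(1\to1_V)$. Given $T\to X$ in $\Shv$, we use the same symbols for the pullbacks to $T$, and write $j_T:V_T\to T$ for the base-change of $j$.

\begin{lem}\label{lem:idem}
The algebra $1_V$ is idempotent. The functor $j_{T,!}$ is an equivalence from $Q(V_T)$ onto the full subcategory of $1_V$-modules in $Q(T)$, with inverse $j_T^*$. For a second quasi-compact open immersion $W\to X$,
\begin{equation}\label{eq:MV}
1_{V\cap W}\simeq1_V\otimes1_W,\qquad I_{V\cup W}\simeq I_V\otimes I_W.
\end{equation}
\end{lem}

\begin{proof}
For $T\in\dRig$, base-change gives $j_T^*j_{T,*}\simeq\operatorname{id}$, and the projection formula gives $j_{T,*}j_T^*\simeq1_V\otimes-$. So $1_V$ is idempotent, and $j_T^*$ identifies its modules with $Q(V_T)$. The same follows for any $T$ by taking the limit over affinoids. Next, $j_T^*j_{T,!}\simeq\operatorname{id}$ by base-change, and $I_V\otimes j_{T,!}M\simeq j_{T,!}(j_T^*I_V\otimes M)\simeq0$. Hence $j_{T,!}$ is the inverse equivalence. The first formula in \eqref{eq:MV} is base-change. The second restates the descent equivalence $1_{V\cup W}\simeq1_V\times_{1_{V\cap W}}1_W$.
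\end{proof}

In particular $j_{T,!}j_T^!\simeq\iHom(1_V,-)$. The $1_V$-modules are closed under limits and colimits. If one of $M,N$ is a $1_V$-module, then so are $M\otimes N$ and $\iHom(M,N)$.

\subsection{Taut morphisms and universal $!$-descent}

For $\QCoh$ the next result is \cite[Theorem 1.2(i)]{So26}. The proof below adapts the argument for countable covers in \cite[\S4.6]{So24}.

\begin{prop}\label{prop:taut}
For every coefficient system $Q$, the class $E_Q$ contains all taut morphisms.
\end{prop}

\begin{proof}
We may assume that the morphism $X\to Y$ has affinoid target, so that $X$ is taut. Let $\mathcal{V}$ be the poset of quasi-compact open subsets of $X$. By Theorem \ref{thm:formal}, it suffices to show that $\coprod_{V\in\mathcal{V}}V\to X$ is of universal $!$-descent. Fix $T\to X$ in $\Shv$.

\textit{Step 1}: Given $U\in\mathcal{V}$, choose $V\in\mathcal{V}$ containing $\overline U$. The set $\overline V\setminus V$ is quasi-compact and disjoint from $\overline U$, so it has a quasi-compact open neighbourhood $W_0$ disjoint from $U$. Put
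\[
W:=W_0\cup(X\setminus\overline V)=W_0\cup(X\setminus V).
\]
The first description shows that $W$ is open, and the second that $W\to X$ is quasi-compact. We have $U\cap W=\emptyset$ and $V\cup W=X$. By \eqref{eq:MV}:
\begin{itemize}
\item[$\star$] $\iHom(I_{V'},M)$ is a $1_W$-module, for all $V'\supseteq V$ in $\mathcal{V}$ and $M\in Q(T)$;
\item[$\star$] $1_U\otimes-$ and $\iHom(1_U,-)$ vanish on $1_W$-modules.
\end{itemize}

\textit{Step 2}: The limit of $Q^!$ over the \v{C}ech nerve of $\coprod V_T\to T$ is the limit of the categories $Q^!((V_0\cap\dots\cap V_m)_T)$ over all tuples. The functor $(V_0,\dots,V_m)\mapsto\bigcap V_i$ to $\mathcal{V}$ is cofinal, because the tuples whose members contain a given $V$ form a contractible simplicial set. We must therefore show that
\[
Q(T)\to\lim_{V\in\mathcal{V}^{\mathsf{op}}}Q^!(V_T)
\]
is an equivalence. By Lemma \ref{lem:idem}, an object of the target is a direct system of $1_V$-modules $M_V$ with $M_V\simeq\iHom(1_V,M_{V'})$ for $V\subseteq V'$. The left adjoint sends it to $\colim M_V$.

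\textit{Step 3}: Take $U,V,W$ as in Step 1. The cofiber of the counit at $M$ is $\colim_{V'\supseteq V}\iHom(I_{V'},M)$. This is a $1_W$-module, so it vanishes on $U_T$. As $U$ was arbitrary, the counit is an equivalence.

For the unit, the cofiber of $M_V\to\colim_{V'}M_{V'}$ is the $1_W$-module $\colim_{V'\supseteq V}\iHom(I_V,M_{V'})$. Hence
\[
\iHom(1_U,\colim_{V'}M_{V'})\simeq\iHom(1_U,M_V)\simeq M_U.\qedhere
\]
\end{proof}

\section{Stratifications on singular spaces}\label{sec:strat}

\subsection{Germs and the stratifying stack}

Let $X\in\dAfnd$, and let $Z\subseteq|X|$ be the Zariski-closed subset cut out by $f_1,\dots,f_r$. We write $X_Z^\dagger\in\dAff$ for the germ of $X$ along $Z$ \cite[\S4.10]{So24}. Its algebra is
\[
\cO_Z^\dagger=\colim_{V\supseteq Z}1_V\in\QCoh(X),
\]
where $V$ runs over the quasi-compact open neighbourhoods of $Z$. The rational subsets $\{|f_1|,\dots,|f_r|\leqslant|\varpi^m|\}$ are cofinal among these. Hence $X^\dagger_Z\to X$ is a monomorphism, whose formation commutes with preimages and finite intersections. By \eqref{eq:MV} we also have
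\begin{equation}\label{eq:union}
\Fib(1\to\cO^\dagger_{Z\cup Z'})\simeq\Fib(1\to\cO_Z^\dagger)\otimes\Fib(1\to\cO^\dagger_{Z'}).
\end{equation}

The infinitesimal groupoid has terms $\Inf(X)_n=(X^{n+1})^\dagger_\Delta$, and $X_\str$ is its colimit in $\PStk$. The functor $\Strat(X):=\QCoh(X_\str)$ is a sheaf in the weak topology \cite[\S4.14]{So24}.

Groupoids in $\PStk$ are effective, and $\Inf(X)_1\to X\times X$ is a monomorphism. Therefore $X_\str$ is a presheaf of \emph{sets}:
\begin{equation}\label{eq:points}
X_\str(R)=\pi_0X(R)/\!\sim,\qquad a\sim b\iff(a,b)\text{ factors through }(X\times X)^\dagger_\Delta.
\end{equation}

\begin{lem}\label{lem:str}
\begin{enumerate}[(i)]
\item The functor $(-)_\str$ preserves finite products. The diagonal of $X_\str$ is a representable monomorphism, so every morphism from an object of $\dAff$ to $X_\str$ is representable.
\item For Zariski-closed $Z\subseteq|X|$, the germ $X_Z^\dagger$ is the preimage of a subobject $X_{\str,Z}\subseteq X_\str$. The inclusion of this subobject is representable.
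\item If $Z\to X$ is a closed immersion of affinoids, then $Z_\str\to X_\str$ is a monomorphism factoring through $X_{\str,Z}$.
\item If $U\to X$ is an open immersion of affinoids, then $U\simeq X\times_{X_\str}U_\str$.
\end{enumerate}
\end{lem}

\begin{proof}
Every point of $X_\str$ lifts to $X$, so (i) follows from \eqref{eq:points}. For (ii), the equality $\Delta\cap\mathrm{pr}_1^{-1}Z=\Delta\cap\mathrm{pr}_2^{-1}Z$ shows that $X_Z^\dagger$ is stable under $\sim$.

In (iii) and (iv), the preimage of the diagonal of $X$ is, as a closed subset, the diagonal of $Z$ or $U$. So the induced morphisms of stratifying stacks are monomorphisms. Finally, $Z\to X$ factors through $X^\dagger_Z$, and $U$ is stable under $\sim$ because $U\times U$ is a neighbourhood of the graph of $U$ in $U\times X$.
\end{proof}

\begin{lem}\label{lem:embed}
Every derived affinoid $\operatorname{dSp}(A)$ has a closed immersion into a polydisc.
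\end{lem}

\begin{proof}
Choose a surjection $K\langle t\rangle\to\pi_0A$, where $t=(t_1,\dots,t_n)$, and lift its restriction to a morphism $K[t]\to A$. The Koszul complex of the diagonal shows that $K\langle t\rangle$ is an idempotent $K[t]$-algebra. Its modules are thus closed under extensions and limits among $K[t]$-modules. They include every $\pi_mA$, and hence $A=\lim\tau_{\leqslant m}A$. So $K[t]\to A$ factors through $K\langle t\rangle$.
\end{proof}

\subsection{Descendability}

Let $q:\mathcal{T}\to\cY$ be a representable morphism in $\PStk$. Then $q_*$ preserves colimits, satisfies base-change and the projection formula, and identifies $\QCoh(\mathcal{T})$ with $q_*1$-modules. We call a finite family of such morphisms $q_i$ \emph{descendable} if the objects $q_{i,*}1$ generate $\QCoh(\cY)$ as a thick tensor ideal. We use the following facts.
\begin{itemize}
\item[$\star$] Descendable families are stable under base-change and composition. A family through which a descendable family factors is descendable \cite[\S3.3]{Mat}.
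\item[$\star$] A descendable morphism is of $*$-descent \cite[Proposition 3.22]{Mat} and of universal $!$-descent \cite[Proposition 6.19]{Sch}.
\item[$\star$] The morphism $\D^n\to\D^n_\str$ is descendable \cite[\S4.16]{So24}. This is the Poincar\'e lemma, which we revisit in \S\ref{sec:index}.
\end{itemize}

\begin{lem}\label{lem:closedcover}
Let $\cY_1,\dots,\cY_r\to\cY$ be representable monomorphisms. Suppose that there is an effective epimorphism $X^\dagger_Z\to\cY$ under which they pull back to germs $X^\dagger_{Z_i}$, with $Z=\bigcup Z_i$. Then the family is descendable.
\end{lem}

\begin{proof}
Let $e_i$ be the corresponding algebras on $\cY$. Pullback to $X_Z^\dagger$ is conservative, so $\bigotimes_i\Fib(1\to e_i)\simeq0$ by \eqref{eq:union}. The cofiber of the map from this object to $1$ lies in the thick tensor ideal generated by the $e_i$.
\end{proof}

\begin{thm}\label{thm:desc}
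For every closed immersion $Z\to X$ of derived affinoids, the morphism $Z\to X_{\str,Z}$ is descendable.
\end{thm}

\begin{proof}
\textit{Step 1: Reductions.} Embed $X$ in $M=\D^n$. By Lemma \ref{lem:str}, the morphism $X_{\str,Z}\to M_{\str,Z}$ is a monomorphism. So $Z\to X_{\str,Z}$ is a base-change of $Z\to M_{\str,Z}$, and we may take $X=M$.

Let $Z_i$ be the reduced irreducible components of $Z$. The family $M_{\str,Z_i}\to M_{\str,Z}$ is descendable by Lemma \ref{lem:closedcover}, and each $Z_i\to M_{\str,Z}$ factors through $Z$. We may thus assume that $Z$ is classical and integral. By Noether normalization \cite[\S6.1.2]{BGR}, we can choose coordinates such that $M=S\times F$, with $S=\D^d$ and $F=\D^{n-d}$, and such that $Z\to S$ is finite and surjective.

\textit{Step 2: A Galois cover.} Choose a finite Galois extension of $\operatorname{Frac}\cO(S)$ containing $\cO(Z)$, with group $G$. The integral closure of $\cO(S)$ in it is a finite $\cO(S)$-algebra. It defines an affinoid $S'$ with a finite surjection $\nu:S'\to Z$.

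As $\cO(S)$ is normal, $\cO(S)=\cO(S')^G$. Averaging over $G$ is a bounded $\cO(S)$-linear retraction, so $S'\to S$ is descendable. Hence so is $S'\to S\to S_\str$, and so is its base-change
\[
\cY:=S'\times_{S_\str}M_{\str,Z}\longrightarrow M_{\str,Z}.
\]

\textit{Step 3: A cover by graphs.} Since $M_\str=S_\str\times F_\str$, the prestack $\cY$ is a subobject of $S'\times F_\str$. Its preimage in $S'\times F$ is the germ along $Z':=|S'\times_SZ|$.

For $g\in G$ put $u_g:=\mathrm{pr}_F\circ\nu\circ g:S'\to F$. The group $G$ acts transitively on the geometric fibers of $S'\to S$, and $\nu$ is surjective. Therefore $Z'$ is the union of the graphs of the $u_g$. Consider
\[
\gamma_g:=(\operatorname{id},p_Fu_g):S'\to S'\times F_\str.
\]
This is a base-change of the diagonal of $F_\str$. It is thus a representable monomorphism, and its preimage in $S'\times F$ is the germ along the graph of $u_g$. By Lemma \ref{lem:closedcover}, the $\gamma_g$ form a descendable family over $\cY$.

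Consequently the composites $S'\xrightarrow{\gamma_g}\cY\to M_{\str,Z}$ form a descendable family. They factor through $Z$, by means of $\nu g$.
\end{proof}

\subsection{Kashiwara's equivalence and base-change}

Let $e_Z\in\Strat(X)$ be the idempotent algebra of the subobject $X_{\str,Z}$. Its pullback to $X$ is $\cO_Z^\dagger$, and its formation commutes with pullback along morphisms of affinoids.

\begin{cor}\label{cor:Kash}
For a closed immersion $Z\to X$ of derived affinoids, pullback induces an equivalence
\[
\Gamma_Z\Strat(X)=\operatorname{Mod}_{e_Z}\Strat(X)\xrightarrow{\ \sim\ }\Strat(Z).
\]
\end{cor}

\begin{proof}
An object $N$ vanishes off $Z$ if and only if $p_X^*N$ does. By \cite[\S4.10]{So24} this means that $p_X^*N$ is an $\cO^\dagger_Z$-module, or equivalently that $N$ is an $e_Z$-module. By Lemma \ref{lem:str}(iii), the \v{C}ech nerve of $Z\to X_{\str,Z}$ is $\Inf(Z)$. So Theorem \ref{thm:desc} gives $\QCoh(X_{\str,Z})\simeq\Strat(Z)$.
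\end{proof}

\begin{thm}\label{thm:coeff}
$\Strat$ is a coefficient system.
\end{thm}

\begin{proof}
We must check the second condition of Definition \ref{defn:coeff}. By Lemma \ref{lem:embed}, a morphism $X\to Y$ of affinoids factors as a closed immersion $X\to Y\times\D^n$ followed by the projection. Such factorizations are preserved by base-change, so we may treat the two cases separately.

For a closed immersion, Corollary \ref{cor:Kash} identifies the pushforward with restriction of scalars along $1\to e_X$. The formation of $e_X$ commutes with pullback, so all three properties hold.

For the projection, consider
\[
Y_\str\times\D^n\xrightarrow{\ q\ }Y_\str\times\D^n_\str\xrightarrow{\ h\ }Y_\str.
\]
Both $q$ and $hq$ are representable, and $q$ is descendable. The objects $q_*N$ are closed under tensoring with arbitrary objects, so they generate $\Strat(Y\times\D^n)$ as a thick subcategory.

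Consider the objects $C$ such that the base-change and projection morphisms for $h_*$ are invertible at $C$, and such that $h_*(C\otimes-)$ preserves colimits. They form a thick subcategory. It contains every $q_*N$, by the corresponding properties of $q$ and $hq$. So it contains every object, including $1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A}(i) and \ref{thm:B}(i)]
The first follows from Theorems \ref{thm:formal} and \ref{thm:coeff} and Proposition \ref{prop:taut}.

For the second, consider the functors $T\mapsto\Gamma_{Z\times_XT}\Strat(T)$ and $T\mapsto\Strat(Z\times_XT)$ on $\Shv_{/X}$. Both send colimits to limits. By Corollary \ref{cor:Kash}, pullback identifies them whenever $Z\times_XT\to T$ is a closed immersion of affinoids. Such $T$ form a covering sieve of $X$, so $i^*:\Gamma_Z\Strat(X)\to\Strat(Z)$ is an equivalence. By base-change $i_*$ takes values in $\Gamma_Z\Strat(X)$, and it is therefore the inverse.
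\end{proof}

In particular, a surjective Zariski-closed immersion induces an equivalence on $\Strat$.

\begin{rmk}
For a good morphism $f:X\to Y$ of affinoids, \cite{So24} defines $f_!$ by applying the six-functor formalism on $\PStk$ to $f_\str$. This functor agrees with ours. Indeed, $p_X$ and $f_\str p_X$ are representable, and $p_X$ is descendable by Theorem \ref{thm:desc}. So $f_\str$ is prim \cite[\S4.7]{HM}. Its diagonal is a representable monomorphism, whence $f_{\str,!}\simeq f_{\str,*}$ \cite[\S4.6]{HM}.
\end{rmk}

\section{Non-taut morphisms}\label{sec:nontaut}

In this section we assume that:
\begin{itemize}
\item[$\star$] $X$ is a quasi-separated derived rigid space;
\item[$\star$] $Q$ is either $\QCoh$ or $\Strat$.
\end{itemize}
We recall some facts about analytic adic spaces \cite[\S1.1]{Hu}. The generalizations of a point $x$ of rank $r$ form a chain $x^{(1)},\dots,x^{(r)}=x$, in which $x^{(k)}$ has rank $k$. They share the completed residue field $\mathcal{H}(x)$, and are given by the continuous coarsenings of its valuation. The closure of a quasi-compact open $U\subseteq|X|$ consists of the specializations of points of $U$.

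The \emph{constructible topology} on $|X|$ is generated by the quasi-compact open subsets and their complements. It is Hausdorff, and it makes every quasi-compact open subset compact.

\subsection{Sequences in the constructible topology}

We impose no countability hypothesis on $K$ or $X$, so some work is needed before we can argue with sequences. A space is \emph{Fr\'echet--Urysohn} if every point in the closure of a subset is the limit of a sequence in that subset. Favre \cite{Fa} and Poineau \cite{Po} established this property for Berkovich spaces. We need a variant for the constructible topology.

\begin{lem}\label{lem:FU}
The fibers of the projection $|\D^k|\to|\D^{k-1}|$ are Fr\'echet--Urysohn in the constructible topology.
\end{lem}

\begin{proof}
Fix $b\in|\D^{k-1}|$. Extend its valuation to a completed algebraic closure $C$ of $\mathcal{H}(b)$, with valuation ring $C^+$. The value group $|C^\times|$ is divisible of finite rank, so it embeds in a lexicographically ordered $\mathbf{R}^r$. Each of its subsets therefore has countable cofinal and coinitial subsets.

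Let $\Phi$ be the fiber of $\operatorname{Spa}(C\langle t\rangle,C^+\langle t\rangle)$ over the closed point of $\operatorname{Spa}(C,C^+)$, with the constructible topology. It surjects continuously onto the fiber over $b$. The Fr\'echet--Urysohn property passes to images under surjections of compact Hausdorff spaces, so it suffices to treat $\Phi$.

By a \emph{ball} we mean a subset $\{|t-a|\leqslant\gamma\}$ or $\{|t-a|<\gamma\}$ of $\Phi$, with $a\in C^+$ and $\gamma\in|C^\times|$. Balls are open and closed, and any two are nested or disjoint. For $v\in\Phi$, consider the values $|t-a|_v$ with $a\in C^+$. If there is no least one, then $|t-a|_v=|a-a'|$ for any $a'$ giving a smaller value. If there is a least one $\rho=|t-a|_v$, then $|t-a'|_v=\max(\rho,|a-a'|)$ for all $a'$.

Since polynomials over $C$ split, in both cases $v$ is determined by the balls containing it. By compactness, the Boolean combinations of balls are a basis of $\Phi$. We obtain the following neighbourhood bases at $v$.
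\begin{itemize}
\item[$\star$] If there is no least value, or if $\rho=0$: the balls containing $v$.
\item[$\star$] If $0\neq\rho\notin|C^\times|$: the annuli $\{\gamma<|t-a|<\gamma'\}$ with $\gamma<\rho<\gamma'$.
\item[$\star$] If $\rho\in|C^\times|$: the ball $B=\{|t-a|\leqslant\rho\}$ with finitely many balls $\{|t-a'|<\rho\}$ removed. These smaller balls partition $B\setminus\{v\}$.
\end{itemize}
In the first two cases $v$ has a countable neighbourhood basis. In the third, a subset $\Sigma$ with $v\in\overline\Sigma\setminus\Sigma$ meets infinitely many of the smaller balls. Any sequence of points of $\Sigma$ lying in distinct such balls converges to $v$.
\end{proof}

\begin{prop}\label{prop:compact}
Let $U\subseteq X$ be an affinoid open, with closure $\overline U$ in $|X|$. The ranks of the points of $\overline U$ are bounded. If $\overline U$ is not quasi-compact, then it has an infinite subset meeting each quasi-compact open of $X$ in a finite set.
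\end{prop}

\begin{proof}
We may assume that $X$ is classical.

\textit{Step 1: A map to a polydisc.} Choose $t_1,\dots,t_n\in\cO(U)$ which generate a dense $K$-subalgebra and satisfy $|t_i|\leqslant|\varpi|$ on $U$. For $x\in\overline U$ we have $x^{(1)}\in U$. So the $t_i$ define topologically nilpotent elements of $\mathcal{H}(x)$, and hence a point $\varphi(x)\in|\D^n|$. By density, $\mathcal{H}(\varphi(x))=\mathcal{H}(x)$ as valued fields. In particular $x$ has rank at most $n+1$.

Let $W\subseteq X$ be an affinoid open. The point $\varphi(x)$ determines $x^{(1)}\in U$, and it determines the valuation ring of $x$ in $\mathcal{H}(x^{(1)})$. For $x\in W$, these determine the valuation of $x$ on $\cO(W)$. Thus $\varphi$ is injective on $\overline U\cap W$.

\textit{Step 2: The map $\varphi$ is continuous for the constructible topologies.} The set $\overline U\cap W$ is the union of the closures in $W$ of finitely many rational subsets $W'\subseteq U\cap W$ of $W$. It suffices to treat one such closure.

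Let $s$ be the denominator defining $W'$, and choose $l$ with $|s|\geqslant|\varpi^l|$ on $W'$. The closure of $W'$ lies in the rational subset $W'':=\{|s|\geqslant|\varpi^{l+1}|\}$, and $\cO(W'')\to\cO(W')$ has dense image.

A rational subset $R\subseteq|\D^n|$ is defined by polynomial inequalities $|f_i|\leqslant|g|$, in which one $f_i$ is a nonzero constant. So for large $N$, whether $\varphi(x)\in R$ depends only on the $t_i$ modulo $\varpi^N\mathcal{H}(x)^+$. Choose $t_i'\in\cO(W'')$ with $|t_i-t_i'|\leqslant|\varpi^{N+1}|$ on $W'$. Then $|t_i-t_i'|\leqslant|\varpi^N|$ on the closure of $W'$. On that closure, $\varphi^{-1}R$ is therefore cut out by the rational subset $\{|f_i(t')|\leqslant|g(t')|\}$ of $W''$, and so it is open and closed.

\textit{Step 3: Compactness.} From now on we use the constructible topologies. Suppose that every infinite subset of $\overline U$ meets some quasi-compact open in an infinite set. Then $\overline U$ is countably compact. We show by descending induction on $k$ that the composite $\overline U\to|\D^n|\to|\D^k|$ has compact fibers. The case $k=0$ shows that $\overline U$ is quasi-compact, as required.

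For $k=n$ the fibers are closed and, by Step 1, discrete. So they are finite. Assume the claim for $k$, and let $L\subseteq\overline U$ be the fiber over $b\in|\D^{k-1}|$. It maps, with compact fibers, to the fiber of $|\D^k|$ over $b$. This map is closed: closed subsets of $L$ have countably compact images, and a countably compact subset of a Fr\'echet--Urysohn Hausdorff space is closed. Hence the map is proper. Its target is compact, so $L$ is compact.
\end{proof}

\begin{cor}\label{cor:sequence}
If $X$ is not taut, there are a quasi-compact open $U$ and points $x_n$ of rank at least two, for $n\geqslant0$, such that:
\begin{itemize}
\item[$\star$] the immediate generalization $y_n$ of $x_n$ lies in $U$;
\item[$\star$] every quasi-compact open contains $x_n$ for only finitely many $n$.
\end{itemize}
\end{cor}

\begin{proof}
Some affinoid open has a closure which is not quasi-compact. Proposition \ref{prop:compact} gives distinct points $z_n$ in this closure, only finitely many of which lie in any quasi-compact open. We may assume that they have the same rank $r$.

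Let $k$ be maximal such that some quasi-compact open $U$ contains $z_n^{(k)}$ for infinitely many $n$. Then $1\leqslant k<r$. Keep only those $n$, and put $x_n:=z_n^{(k+1)}$.
\end{proof}

\subsection{Sheaves concentrated at a boundary point}

\begin{lem}\label{lem:local}
Let $x\in|X|$ have an immediate generalization $y$. There is a morphism $B\to C$ in $Q(X)$ with the following properties.
\begin{enumerate}[(i)]
\item $B$ is a $1_V$-module for every quasi-compact open $V\ni y$, and $C$ is a $1_V$-module for every quasi-compact open $V\ni x$.
\item $C$ vanishes on every quasi-compact open $W$ with $x\notin W$.
\item The map $\pi_0\Map(P,\Gamma(X,B))\to\pi_0\Map(P,\Gamma(X,C))$ is nonzero.
\end{enumerate}
\end{lem}

\begin{proof}
The valuation $y$ is a proper coarsening of $x$. So there are an affinoid neighbourhood $j:V_0\to X$ of $x$ and a function $h\in\pi_0\cO(V_0)$ with $|h(x)|>1$ and $|h(y)|=1$. In $\QCoh(V_0)$ put
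\[
\cO_x:=\colim_{V\ni x}1_V,\qquad\cO_y:=\colim_{V\ni y}1_V,
\]
where $V$ runs over rational subsets of $V_0$.

Define $\theta:\QCoh(V_0)\to Q(X)$ to be $j_*$ if $Q=\QCoh$, and $j_*p_{V_0,*}$ if $Q=\Strat$. It preserves colimits and global sections. For every quasi-compact open $W$, the projection formula gives
\[
\theta(N)\otimes1_W\simeq\theta(N\otimes1_{W\cap V_0}).
\]
For $\Strat$ we used here that $p_{V_0}^*1_{W\cap V_0}\simeq1_{W\cap V_0}$, which follows from Lemma \ref{lem:str}(iv) and \eqref{eq:MV}. Put $B:=\theta(\cO_y)$ and $C:=\theta(\operatorname{Cofib}(\cO_x\to\cO_y))$. Then (i) is clear.

(ii): Let $V'\ni y$ be rational. The intersection $\bigcap_{V\ni x}V\cap W$ consists of proper generalizations of $x$, so it lies in $V'$. By compactness of the constructible topology, $V\cap W\subseteq V'$ for some $V\ni x$. The systems $\{V\cap W\}_{V\ni x}$ and $\{V\cap W\}_{V\ni y}$ are thus mutually cofinal. Hence $\cO_x\otimes1_{W\cap V_0}\simeq\cO_y\otimes1_{W\cap V_0}$.

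(iii): The sequence $(h^m)_{m\geqslant0}$ is bounded on the rational neighbourhood $\{|h|\leqslant1\}$ of $y$. As $P$ is projective, it defines a morphism $P\to\Gamma(V_0,\cO_y)$. Suppose that the composite to $\Gamma(X,C)$ is null. Then the morphism lifts to $\Gamma(V_0,\cO_x)=\colim_{V\ni x}\cO(V)$. Since $P$ is compact, there are a rational subset $V\ni x$ and a bounded sequence $b_m\in\pi_0\cO(V)$ with $b_m=h^m$ on a neighbourhood of $y$.

Let $V_1$ be a reduced irreducible component of $V$ containing $y$. Being closed, it contains $x$. By the identity theorem $b_m=h^m$ on $V_1$. So $h$ is power-bounded on $V_1$, and $|h|\leqslant1$ at all points of $|V_1|$. This contradicts $|h(x)|>1$.
\end{proof}

\subsection{The obstruction to compact supports}

\begin{prop}\label{prop:obstruction}
Suppose that a functor $\Lambda:Q(X)\to D(\mathsf{CBorn}_K)$ preserves direct sums, and that $\Lambda j_*\simeq\Gamma(V,-)$ for every quasi-compact open $j:V\to X$. Then $X$ is taut.
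\end{prop}

No compatibility between the equivalences for different $V$ is assumed.

\begin{proof}
Put $H(N):=\pi_0\Map(P,\Lambda N)$. As $P$ is compact, $H$ preserves direct sums. For each quasi-compact open $V$, the restriction of $H$ to $1_V$-modules is isomorphic to $\pi_0\Map(P,\Gamma(X,-))$, and so is corepresented by $P\otimes1_V$.

Suppose that $X$ is not taut. Take $U,x_n,y_n$ from Corollary \ref{cor:sequence}, and take the morphisms $B_n\to C_n$ given by Lemma \ref{lem:local}. Let $u\in H(P\otimes1_U)$ be the universal element for $H$ on $1_U$-modules.

Both $B_n$ and $C_n$ are $1_V$-modules for any quasi-compact open $V\ni x_n$. Hence $H(B_n)\to H(C_n)$ is nonzero. Since $B_n$ is also a $1_U$-module, every element of $H(B_n)$ is the image of $u$ under a morphism $P\otimes1_U\to B_n$. We obtain morphisms
\[
\delta_n:P\otimes1_U\to C_n\qquad\text{with}\qquad H(\delta_n)(u)\neq0.
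\]

On each affinoid mapping to $X$, all but finitely many $C_n$ vanish. Mapping spaces in $Q(X)$ are limits over such affinoids, so $\bigoplus C_n$ is also the product of the $C_n$. The $\delta_n$ are therefore the components of a morphism $\delta:P\otimes1_U\to\bigoplus C_n$. But then every component of $H(\delta)(u)\in\bigoplus_nH(C_n)$ is nonzero, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
Let $X'\to Y'$ be a quasi-separated morphism in $F$, let $Y$ be an affinoid over $Y'$, and put $X:=X'\times_{Y'}Y$. Then $X$ is quasi-separated, and the composite $g:X\to Y\to*$ lies in $F$. For a quasi-compact open $j:V\to X$, both $j$ and $gj$ are qcqs. Hence
\[
g_!j_*\simeq g_!j_!\simeq(gj)_!\simeq\Gamma(V,-).
\]
As $g_!$ is a left adjoint, Proposition \ref{prop:obstruction} shows that $X$ is taut.
\end{proof}

\begin{example}
Let $X=\{|s|=1\}\cup\{t\neq0\}\subseteq\D^2$. Let $x_n$ be the point of the disc $\{t=\varpi^n\}$ at which $|s|$ is infinitesimally less than $1$. It lies in the closure of $\{|s|=1\}$. Every quasi-compact open of $X$ lies in some $\{|s|=1\}\cup\{|t|\geqslant|\varpi^N|\}$, and so contains only finitely many $x_n$.

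Thus $X$ is a smooth separated surface for which neither $X\to\D^2$ nor $X\to*$ is $!$-able. Yet $X$ is the union of two taut open subspaces. So $!$-ability is not local on the source in the analytic topology, even for finite covers.
\end{example}

\begin{rmk}\label{rmk:nonqs}
The diagonal of any morphism in $\dRig$ is quasi-separated, and $E_Q$ is closed under diagonals. So Theorem \ref{thm:A} shows that every morphism of $\dRig$ lying in $E_Q$ has taut diagonal. Without quasi-separatedness we prove only this necessary condition.
\end{rmk}

\section{The index of descendability}\label{sec:index}

The idea is to filter the unit of $\Strat(X)$ as in the construction of the Du Bois complex \cite{DB}. Let $\mathsf{Sm}$ be the ordinary category of smooth, quasi-compact and separated classical rigid spaces. For $T\in\mathsf{Sm}$, the functor $p_T^*:\Strat(T)\to\QCoh(T)$ has a right adjoint $p_{T,*}$. By Lemma \ref{lem:str}(iv), this adjoint can be computed on affinoid opens.

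\subsection{The de Rham filtration}

\begin{lem}\label{lem:dR}
Let $X$ be a derived affinoid. Let $t_\alpha:T_\alpha\to X$ be a diagram of objects of $\mathsf{Sm}$ over $X$, all of dimension at most $d$. Then $\lim_\alpha t_{\alpha,*}1\in\Strat(X)$ has a finite filtration with graded pieces
\[
p_{X,*}\Big(\lim_\alpha t_{\alpha,*}\Omega^i_{T_\alpha}\Big)[-i],\qquad0\leqslant i\leqslant d.
\]
\end{lem}

\begin{proof}
\textit{Step 1}: By a \emph{chart} we mean a classical affinoid $T$ which is \'etale over some $\D^e$. Put $K\{\tau\}:=\colim_mK\langle\tau_1/\varpi^m,\dots,\tau_e/\varpi^m\rangle$. For a chart, Taylor expansion gives
\begin{equation}\label{eq:Taylor}
\cO(\Inf(T)_1)\simeq\cO(T)\otimes K\{\tau\},
\end{equation}
where the $\tau_i$ are the differences of the coordinates \cite[\S4.16]{So24}. The space $K\{\tau\}$ is flat, being a filtered colimit of projective Banach spaces. So all the $\Inf(T)_n$ have discrete algebras.

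For $T\in\mathsf{Sm}$, call $N\in\Strat(T)$ \emph{static} if $T$ has an open cover with the following property. For every chart $T'$ mapping into a member of the cover, the pullback of $N$ to each $\Inf(T')_n$ lies in degree zero. Static objects are stable under pullback and finite sums. By descent, a mapping space between static objects is a limit of discrete spaces, and hence discrete. The pairs $(T,N)$ with $N$ static therefore form an \emph{ordinary} category fibered over $\mathsf{Sm}$.

\textit{Step 2}: Let $T'$ be a chart mapping into an open chart of $T$. By base-change and \eqref{eq:Taylor}, the pullback of $p_{T,*}\Omega^i_T$ to $\Inf(T')_n$ is
\[
\cO(\Inf(T')_n)\otimes\Omega^i_{K\{\tau\}}.
\]
Thus $p_{T,*}\Omega^i_T$ is static. Intrinsically, this module consists of the $i$-forms on $(T')^{n+1}\times T$ relative to $(T')^{n+1}$, defined near the diagonally embedded $T'$.

The relative exterior derivative is linear over $\cO(\Inf(T')_n)$, and commutes with the simplicial structure maps. It therefore defines a complex of static objects
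\begin{equation}\label{eq:dR}
1\to p_{T,*}\Omega^0_T\to p_{T,*}\Omega^1_T\to\cdots.
\end{equation}
Pullback of forms makes this complex functorial in $T$. By Step 1, there are no higher coherences to check.

The complex \eqref{eq:dR} resolves $1$, because $K\to\Omega^\bullet_{K\{\tau\}}$ is a homotopy equivalence. Indeed, termwise integration is bounded from $K\langle\tau/\varpi^m\rangle$ to $K\langle\tau/\varpi^{m+1}\rangle$.

\textit{Step 3}: Let $R_T^\bullet$ be the cosimplicial object attached to $p_{T,*}\Omega_T^\bullet$ by the Dold--Kan correspondence. Then $\Tot R^\bullet_T\simeq1$, and the $i$-th layer of its totalization tower is $p_{T,*}\Omega_T^i[-i]$, functorially in $T$. The required filtration comes from the totalization tower of $\lim_\alpha t_{\alpha,*}R^\bullet_{T_\alpha}$, since $t_{\alpha,*}p_{T_\alpha,*}\simeq p_{X,*}t_{\alpha,*}$ and $p_{X,*}$ preserves limits.
\end{proof}

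\subsection{Hyperresolutions}

The next lemma is the hyperresolution construction of Guill\'en, Navarro Aznar, Pascual-Gainza and Puerta \cite{GNPP}. We give the argument because our schemes are not of finite type over a field.

\begin{lem}\label{lem:hyper}
Let $X$ be a derived affinoid of dimension $d$. There is a finite diagram $t_\alpha:T_\alpha\to X$ as in Lemma \ref{lem:dR} such that $1\simeq\lim_\alpha t_{\alpha,*}1$ in $\Strat(X)$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:B}(i), we may assume that $X$ is classical and reduced. In this proof, a \emph{scheme} is a reduced proper scheme over the excellent ring $\cO(X)$. Integral schemes have resolutions of singularities \cite{Te}. The analytification of a regular scheme lies in $\mathsf{Sm}$ and has the same dimension. For a scheme $T$, let $\mathcal{F}(T)\in\Strat(X)$ be the pushforward of the unit from $T^{\mathrm{an}}$.

\textit{Step 1: Excision.} Let $\widetilde T\to T$ be an isomorphism outside a closed subscheme $Z$, with reduced preimage $\widetilde Z$. We claim that
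\begin{equation}\label{eq:excision}
\mathcal{F}(T)\simeq\mathcal{F}(\widetilde T)\times_{\mathcal{F}(\widetilde Z)}\mathcal{F}(Z).
\end{equation}
Let $N$ be the total fiber of the corresponding square in $\Strat(T^{\mathrm{an}})$. By base-change, $N$ vanishes off $Z^{\mathrm{an}}$. After base-change to $Z^{\mathrm{an}}$, the morphisms $Z\to T$ and $\widetilde Z\to\widetilde T$ become surjective closed immersions. So $N$ also pulls back to zero on $Z^{\mathrm{an}}$. By Theorem \ref{thm:B}(i), $N\simeq0$.

\textit{Step 2: The inductive statement.} Let $(T_a)_{a\in\mathcal{A}}$ be a diagram of schemes of dimension at most $e$, indexed by a finite poset. We claim that there are a finite poset $\mathcal{B}$ and a diagram $(T_{a,b})$ over $(T_a)$, indexed by $\mathcal{A}\times\mathcal{B}$, of regular schemes of dimension at most $e$, such that
\[
\mathcal{F}(T_a)\simeq\lim_b\mathcal{F}(T_{a,b})\qquad\text{for all }a.
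\]
The lemma is the case of the single scheme $\operatorname{Spec}\cO(X)$. We use induction on $e$, taking $\mathcal{B}$ empty when $e<0$.

\textit{Step 3: Resolving a diagram.} Let $\mathcal{W}_a$ be the finite set of images in $T_a$ of the $e$-dimensional irreducible components of the $T_{a'}$, for $a'\leqslant a$. By descending induction on $a$, choose a resolution $\widetilde W$ of each $W\in\mathcal{W}_a$ as follows. For every $a''>a$ there is a rational map from $W$ to the chosen resolution of its image in $T_{a''}$. Let $\widetilde W$ resolve the closure of the joint graph of these maps.

The resulting morphisms compose correctly, since they do so generically. So the schemes $\widetilde T_a:=\coprod_{W\in\mathcal{W}_a}\widetilde W$ form a diagram over $(T_a)$. Each $\widetilde T_a\to T_a$ is an isomorphism outside a closed subset of dimension less than $e$. Let $Z_a\subseteq T_a$ be the union of the images of these subsets over all $a'\leqslant a$, and let $\widetilde Z_a$ be its preimage. Both have dimension less than $e$, since the $e$-dimensional components of $\widetilde T_a$ are birational to components of $T_a$.

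\textit{Step 4: Gluing.} Apply the inductive hypothesis to $\widetilde Z\to Z$, viewed as a diagram on $\mathcal{A}\times[1]$. This gives a poset $\mathcal{B}'$. Form $\mathcal{B}$ by adjoining to $\mathcal{B}'\times[1]$ one element lying above exactly the elements of $\mathcal{B}'\times\{0\}$, and place $\widetilde T_a$ at this element.

The nerve of $\mathcal{B}$ is the union of $\mathcal{B}'\times[1]$ and the cone on $\mathcal{B}'\times\{0\}$, glued along $\mathcal{B}'\times\{0\}$. So the limit over $\mathcal{B}$ is $\mathcal{F}(\widetilde T_a)\times_{\mathcal{F}(\widetilde Z_a)}\mathcal{F}(Z_a)$. This is $\mathcal{F}(T_a)$ by \eqref{eq:excision}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii)]
Put $J:=p_{X,*}1$, so that $I=\Fib(1\to J)$.

\textit{The upper bound.} Say that $N$ has \emph{level} at most $m$ if $I^{\otimes m}\otimes N\to N$ is null. A $J$-module has level at most one, and levels are subadditive in fiber sequences. By Lemmas \ref{lem:dR} and \ref{lem:hyper}, the unit has a filtration with $d+1$ graded pieces, each a $J$-module. Hence $I^{\otimes(d+1)}\to1$ is null.

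\textit{The lower bound.} Suppose that $I^{\otimes m}\to1$ is null. By Lemma \ref{lem:str}(iv), the same holds on every rational subdomain of $X$. A $d$-dimensional component of $X_{\mathrm{red}}$ contains a classical point at which $X_{\mathrm{red}}$ is smooth. This point has a rational neighbourhood which is a polydisc over its residue field $L$. Shrinking further, we may assume that $X_{\mathrm{red}}=\operatorname{Sp}L\langle t_1^{\pm1},\dots,t_d^{\pm1}\rangle$.

The unit is a retract of $\operatorname{Cofib}(I^{\otimes m}\to1)$, which is the partial totalization $\Tot_{m-1}(J^{\otimes\bullet+1})$ \cite[Proposition 2.14]{MNN}. The global sections of $J^{\otimes(n+1)}$ form the connective algebra $\cO(\Inf(X)_n)$. So $\Gamma(X_\str,1)$ has no cohomology in degrees $\geqslant m$.

On the other hand, Theorem \ref{thm:B}(i) and \eqref{eq:dR} identify $\Gamma(X_\str,1)$ with the de Rham complex of $X_{\mathrm{red}}$. Its cohomology in degree $d$ is nonzero, as $\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}$ is not exact. Hence $m\geqslant d+1$.

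Finally, descendability implies universal $!$-descent, and $!$-descent implies that $p_X^!$ is monadic \cite[\S4.15]{So24}.
\end{proof}

\begin{thebibliography}{ABLRS25}
\bibitem[ABLRS25]{ABLRS} J.~Ansch\"utz, G.~Bosco, A.-C.~Le Bras, J.~E.~Rodr\'iguez Camargo and P.~Scholze. Analytic de Rham stacks of Fargues--Fontaine curves. arXiv:2510.15196.
\bibitem[AW19]{AW} K.~Ardakov and S.~Wadsley. $\widehat{\mathcal D}$-modules on rigid analytic spaces I. \emph{J. Reine Angew. Math.} 747 (2019), 221--275.
\bibitem[BGR84]{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert. \emph{Non-Archimedean Analysis}. Springer, 1984.
\bibitem[BKK24]{BKK} O.~Ben-Bassat, J.~Kelly and K.~Kremnizer. A perspective on the foundations of derived analytic geometry. arXiv:2405.07936.
\bibitem[BS17]{BS} B.~Bhatt and P.~Scholze. Projectivity of the Witt vector affine Grassmannian. \emph{Invent. Math.} 209 (2017), 329--423.
\bibitem[DB81]{DB} P.~Du Bois. Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere. \emph{Bull. Soc. Math. France} 109 (1981), 41--81.
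\bibitem[Fav11]{Fa} C.~Favre. Countability properties of some Berkovich spaces. arXiv:1103.6233.
\bibitem[GNPP88]{GNPP} F.~Guill\'en, V.~Navarro Aznar, P.~Pascual-Gainza and F.~Puerta. \emph{Hyperr\'esolutions cubiques et descente cohomologique}. Lecture Notes in Math. 1335, Springer, 1988.
\bibitem[HM24]{HM} C.~Heyer and L.~Mann. 6-functor formalisms and smooth representations. arXiv:2410.13038.
\bibitem[Hub96]{Hu} R.~Huber. \emph{\'Etale Cohomology of Rigid Analytic Varieties and Adic Spaces}. Vieweg, 1996.
\bibitem[Jia23]{Ji} A.~Jiang. The derived ring of differential operators. arXiv:2303.16083.
\bibitem[Man22]{Man} L.~Mann. A $p$-adic 6-functor formalism in rigid-analytic geometry. arXiv:2206.02022.
\bibitem[Mat16]{Mat} A.~Mathew. The Galois group of a stable homotopy theory. \emph{Adv. Math.} 291 (2016), 403--541.
\bibitem[MNN17]{MNN} A.~Mathew, N.~Naumann and J.~Noel. Nilpotence and descent in equivariant stable homotopy theory. \emph{Adv. Math.} 305 (2017), 994--1084.
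\bibitem[Poi13]{Po} J.~Poineau. Les espaces de Berkovich sont ang\'eliques. \emph{Bull. Soc. Math. France} 141 (2013), 267--297.
\bibitem[RC24]{RC} J.~E.~Rodr\'iguez Camargo. The analytic de Rham stack in rigid geometry. arXiv:2401.07738.
\bibitem[Sch22]{Sch} P.~Scholze. \emph{Six-Functor Formalisms}. Lecture notes, Bonn, 2022.
\bibitem[Soo24]{So24} A.~Soor. A six-functor formalism for quasi-coherent sheaves and stratifications on rigid-analytic varieties. arXiv:2409.07592.
\bibitem[Soo26]{So26} A.~Soor. Ind-Banach approach to Grothendieck duality in rigid-analytic geometry. arXiv:2606.10057.
\bibitem[Tem08]{Te} M.~Temkin. Desingularization of quasi-excellent schemes in characteristic zero. \emph{Adv. Math.} 219 (2008), 488--522.
\end{thebibliography}

\end{document}
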